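\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Chern conjecture in large dimensions]{The strong Chern conjecture in large dimensions for embedded hypersurfaces with constant $f_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix any $K>0$. We prove that, for all sufficiently large $n$, a closed embedded minimal hypersurface in $S^{n+1}(1)$ with constant $S\le Kn$ and constant $f_3$ is isoparametric. Here $S$ and $f_3$ are the sums of the squares and of the cubes of the principal curvatures. In particular $S=0$, $n$ or $3n$.
\end{abstract}

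\maketitle

\section{Introduction}

Let $M^n$ be a closed minimal hypersurface in the unit sphere $S^{n+1}(1)$, with principal curvatures $\lambda_i$. Put $f_j=\sum_i\lambda_i^j$ and $S=f_2$, so that the scalar curvature is $n(n-1)-S$. Simons \cite{s} showed that $S\le n$ forces $S\equiv0$ or $S\equiv n$. The second case consists of the Clifford tori, by Chern, do Carmo and Kobayashi \cite{cdk} and Lawson \cite{l}. Chern asked whether the constant values of $S$ form a discrete set. The strong form of his question is the following.

\vskip2mm
\noindent{\bf Chern conjecture.} A closed minimal hypersurface in $S^{n+1}(1)$ with constant scalar curvature is isoparametric.
\vskip2mm

By M\"unzner \cite{m}, this would give $S\in\{0,n,2n,3n,5n\}$. The conjecture holds for $n=3$, by Peng and Terng \cite{pt} and Chang \cite{c}. In general dimension, most work concerns the consequence that $S>n$ should imply $S\ge2n$. After \cite{pt,yc,sy,clwy}, the best bound is $S>8n/5$, due to Li, Xu, Xu and Zhao \cite{lxxz}.

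When $f_3$ is also constant, Yang and Cheng \cite{yc} obtained $S>5n/3$, and Cheng, Wei and Yamashiro \cite{cwy} obtained $S>1.8252n-0.712898$, even for complete hypersurfaces. Guan \cite{g} reached the sharp bound (see also \cite{gtyz}).

\begin{theorem}[\cite{g}]
Let $M^n$, $n\ge3$, be a closed oriented minimal hypersurface in $S^{n+1}(1)$ with constant $S>n$ and constant $f_3$. Then $S\ge2n$, with equality only for Cartan's isoparametric hypersurfaces.
\end{theorem}

Less is known above $2n$. He, Xu and Zhao \cite{hxz} proved the conjecture for $n=4$ and constant $f_3$. Tang and Yan \cite{ty} proved it for nonnegative scalar curvature when all of $f_3,\dots,f_{n-1}$ are constant. For embedded hypersurfaces of a fixed dimension with constant $f_3$, Tan, Tang, Xie and Yan \cite{ttxy} showed that the set of values of $S$ is locally finite. We show that in large dimensions the single extra condition on $f_3$ gives the full conclusion of the conjecture, on any bounded range of $S/n$.

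\begin{theorem}\label{main}
For every $K>0$ there is an integer $n_0(K)$ with the following property. Let $M^n$, $n\ge n_0(K)$, be a closed embedded minimal hypersurface in $S^{n+1}(1)$ with constant scalar curvature. If $f_3$ is constant and $S\le Kn$, then $M^n$ is isoparametric.
\end{theorem}

\begin{remark}
Take $n_0>24$. By the classification of isoparametric hypersurfaces (see \cite{cr,chi}), $M^n$ is then an equator, a Clifford torus, or a minimal hypersurface of Ozeki--Takeuchi and Ferus--Karcher--M\"unzner type. Thus $S=0$, $n$ or $3n$, and no value occurs in $(n,3n)$ or in $(3n,Kn]$.
\end{remark}

\begin{remark}
The proof is by contradiction and gives no value for $n_0(K)$. It uses both embeddedness and the constancy of $f_3$, so the general conjecture remains open.
\end{remark}

We do not refine the Peng--Terng inequalities. Instead we let $n\to\infty$. Spherical harmonics of bounded degree then become polynomials in independent Gaussian variables, and we show that $M^n$ becomes a hyperplane or a round cylinder in these variables. Hence $M^n$ is close to a level set of a harmonic polynomial which almost solves the Cartan--M\"unzner equations. A linearization shows that any nonzero error could be decreased by changing the polynomial, so the error is zero.

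The decomposition in Lemma \ref{prim} is a spherical version of known results on Gaussian polynomials, due to Kane \cite{k}, De and Servedio \cite{ds}, and Herry, Malicet and Poly \cite{hmp}; see also \cite{j}. The last step follows the pattern of the integrability argument of Allard and Almgren \cite{aa}.

\section{Preliminaries}

Suppose that Theorem \ref{main} fails for some $K\ge1$. Then there is a sequence of non-isoparametric hypersurfaces $M$ satisfying its hypotheses, with $n\to\infty$. Each is connected and two-sided. We suppress the index of the sequence and fix a free ultrafilter on the index set. Limits, boundedness and the symbols $o$, $O$ refer to this ultrafilter. Constants $C$ do not depend on $n$.

Rescale so that $M$ lies in the sphere $\Sigma\subset\mathbb R^{n+2}$ of radius $R=\sqrt n$. We write $D$, $\bar\nabla$, $\nabla$ for differentiation on $\mathbb R^{n+2}$, $\Sigma$, $M$. Let $y$ be the position vector, $\nu$ the unit normal, $A$ the shape operator and $p_j=\operatorname{tr}A^j$. Then $p_1=0$, while $p_2=S/n\le K$ and $p_3$ are constant on $M$. Put
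$$\sigma=\lim p_2,\qquad \tau=\lim p_3,$$
and orient $M$ so that $\tau\ge0$. We have
\begin{equation}\label{gw}
\nabla\nu=-A,\qquad \nabla^2y=A\otimes\nu-\tfrac1n I\otimes y,\qquad \Delta A=(1-p_2)A.
\end{equation}
The Codazzi equations give $\dv A^j=\sum_{i=1}^j\frac1iA^{j-i}\nabla p_i$, so
\begin{equation}\label{divfree}
\dv A=\dv A^2=\dv A^3=0.
\end{equation}

The symbol $\E$ denotes the average over $M$. The norms $\|\cdot\|_q$ on $M$ and $\|\cdot\|_{q,\Sigma}$ on $\Sigma$ are taken for the probability measures. Tensors carry the Hilbert--Schmidt norm. Thus a contraction of a product of tensors, in which no factor is contracted with itself, is bounded by the product of their norms.

Choi and Wang \cite{cw} proved that a closed embedded minimal hypersurface in $S^{n+1}(1)$ has first eigenvalue at least $n/2$. In our scale this reads
\begin{equation}\label{poin}
\|\phi-\E\phi\|_2^2\le2\|\nabla\phi\|_2^2 .
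\end{equation}

\begin{lemma}\label{bounds}
For every $j$ we have $|\nabla^jA|\le C_j$. For a tensor field $V$ of fixed rank, $\|\dv V\|_2\le\|\nabla V\|_2+C\|V\|_2$.
\end{lemma}

\begin{proof}
By the Gauss equation,
$$R_{ijkl}=\tfrac1n(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})+A_{ik}A_{jl}-A_{il}A_{jk}.$$
Differentiate the last equation of \eqref{gw} $j$ times and commute derivatives. The first part of the curvature contributes at most $C|\nabla^jA|$, since a trace and a tensor product with $I$ each cost at most $\sqrt n$. The second part contributes contractions of $\nabla^aA\otimes\nabla^bA\otimes\nabla^cA$ with $a+b+c=j$. No factor is contracted with itself, because $\operatorname{tr}A=0$ and $\dv A=0$.

Suppose the derivatives of order less than $j$ are bounded, and put $u=|\nabla^{j-1}A|^2$, $v=|\nabla^jA|^2$. Then $\Delta u\ge2v-C$ and $\Delta v\ge-C(1+v)$. The maximum principle for $v+Cu$ bounds $v$.

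For the second assertion, integrate by parts twice. The curvature terms are at most $C|V|^2$ for the same reasons.
\end{proof}

Call a sequence of tensor fields $V$ on $M$ \emph{tame} if $\|\nabla^jV\|_q$ is bounded for each $j$ and each $q<\infty$. Write $V\approx V'$ if $\|V-V'\|_2\to0$. Integration by parts and Lemma \ref{bounds} give $\|V\|_{H^{j+1}}^2\le C\|V\|_{H^j}\|V\|_{H^{j+2}}$. Hence tame $V$ satisfy
\begin{equation}\label{interp}
\|\nabla^jV\|_2\le C_{j,\epsilon}\|V\|_2^{1-\epsilon}\qquad(0<\epsilon<1).
\end{equation}
So a relation $\approx$ between tame fields holds in every $L^q$. We may multiply it by tame fields, differentiate it, and take its divergence.

Let $\Phi(y,t)=\cos(t/R)\,y+R\sin(t/R)\,\nu$ be the normal exponential map, and put
$$G=(\cos(t/R)I-R\sin(t/R)A)^{-1},\qquad J=\det G^{-1}.$$
In these coordinates
\begin{equation}\label{lap}
\bar\Delta=\partial_t^2+(\partial_t\log J)\partial_t+J^{-1}\dv(JG^2\nabla\,\cdot\,),
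\end{equation}
\begin{equation}\label{logJ}
\log J=n\log\cos(t/R)-\sum_{j\ge2}\frac{p_j}{j}\bigl(R\tan(t/R)\bigr)^j .
\end{equation}
For $|t|\le r_0:=1/(4\sqrt K)$, the operator norm of $G$, the tensor $\nabla G$, and $\log J$ with its first derivatives are all bounded.

\begin{lemma}\label{tube}
The map $\Phi$ is injective for $|t|<r_0$, and the volumes of $M$ and $\Sigma$ are comparable. For Lipschitz functions $\phi$ on $\Sigma$,
\begin{equation}\label{trace}
\|\phi\|_1\le C\bigl(\|\phi\|_{1,\Sigma}+\|\bar\nabla\phi\|_{1,\Sigma}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Injectivity is a case of Howard's rolling theorem \cite{h}. Indeed, at a first radius below $r_0$ where it failed, two sheets of the boundary of the tube would touch, with the tube on opposite sides. Since $t\,\partial_t\log J<0$, both mean curvature vectors point strictly out of the tube. This is impossible at such a contact.

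Injectivity gives $|M|\le C|\Sigma|$. Before the first focal point, the arithmetic--geometric mean inequality gives $J\le\cos^n(t/R)\le e^{-t^2/2}$. Hence $|\Sigma|\le\sqrt{2\pi}\,|M|$. Integration along normal segments now proves \eqref{trace}.
\end{proof}

Let $\mathcal H_d$ be the space of $L^2(\Sigma)$-bounded sequences of homogeneous harmonic polynomials of degree $d$, modulo null sequences. It is an ultraproduct of Hilbert spaces, hence a Hilbert space, and $\bar\Delta=-d$ on it. Put $\mathcal P_d=\mathcal H_0\oplus\dots\oplus\mathcal H_d$ and $\mathcal P=\bigcup_d\mathcal P_d$.

For homogeneous polynomials of fixed degree, the $L^q(\Sigma)$ norm and the standard Gaussian $L^q$ norm agree up to a factor $1+o(1)$. By hypercontractivity, all Gaussian $L^q$ norms with $q<\infty$ are equivalent on such polynomials, uniformly in the dimension. This includes tensor-valued polynomials.

Consequently $\mathcal P$ is an algebra under multiplication of functions on $\Sigma$. For $X\in\mathcal H_d$, the $L^q$ norms of all $D^jX$ are at most $C\|X\|_{2,\Sigma}$, both on $\Sigma$ and, by \eqref{trace}, on $M$. By \eqref{gw} and Lemma \ref{bounds}, the tensors $\nabla^j\nu$ $(j\ge0)$ and $\nabla^jy$ $(j\ge2)$ are bounded. Therefore, for $X\in\mathcal P_d$, all Taylor coefficients in $t$ of $X\circ\Phi$ are tame and depend continuously on $X$.

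Call $X\in\mathcal H_d$, $d\ge1$, \emph{primitive} if, for each $0<r<d$, the constant tensor $D^dX$ has operator norm $o(1)$ as a map from $r$-tensors to $(d-r)$-tensors. The primitive elements form a closed subspace of $\mathcal H_d$. Choose an orthogonal basis of it with squared norms $1/d$. Let $\{X_i\}$ be the union of these bases over all $d$, and let $d_i$ be the degree of $X_i$.

The family $\{X_i\}$ may be uncountable. In an infinite sum we first take the limit along the sequence for each finite set of indices, and then let the finite set increase.

\begin{lemma}\label{prim}
{\rm(a)} In $\mathcal P$ we have $\ip{DX_i}{DX_j}=\delta_{ij}$. For $j\ge2$, the function $\sup_{|v|=1}|D^jX_i(v,\cdot,\dots,\cdot)|$ tends to $0$ in every $L^q(M)$.

{\rm(b)} Give $X_i$ the weight $d_i$. The polynomials in finitely many $X_i$ of weight at most $d$ are dense in $\mathcal P_d$.
\end{lemma}

\begin{proof}
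(a) Let $X,X'$ be primitive of degrees $d,d'$. Let $B$ be obtained by contracting $r\ge1$ indices of $D^jX$ with indices of $D^jX'$. The Hermite coefficients of the homogeneous polynomial $B$ are multiples of the constant tensors $D^a\Delta_{\mathbb R^{n+2}}^bB$, where $a+2b=\deg B$.

Since $X$ and $X'$ are harmonic, each Laplacian adds a contraction between the two factors. So these tensors are sums of contractions of $D^dX$ with $D^{d'}X'$ in at least one index. By primitivity they tend to $0$, unless no free index remains.

For $j=r=1$, this shows that $\ip{DX}{DX'}$ is constant in $\mathcal P$. Integration over $\Sigma$ identifies the constant. For $X=X'$ and $r=j-1$, the matrix $B$ tends to $0$, and $|D^jX(v,\cdots)|^2=B(v,v)$. We pass to $M$ by \eqref{trace}.

(b) By induction, the closure of these polynomials contains $\mathcal P_{d-1}$ and all products $X'X''$ with $X'\in\mathcal H_r$, $X''\in\mathcal H_{d-r}$, $0<r<d$. Let $X\in\mathcal H_d$ be orthogonal to this closure. The mean of $XX'X''$ over $\Sigma$ is
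$$\frac{1+o(1)}{r!(d-r)!}\,\ip{D^dX}{D^rX'\otimes D^{d-r}X''}.$$
The tensor $D^dX$ is symmetric and trace-free, so its operator norms are attained on symmetric trace-free tensors. Hence $X$ is primitive. It is also orthogonal to every $X_i$, so $X=0$.
\end{proof}

Note that $\bar\nabla X_i=DX_i-d_iX_iy/n=DX_i+o(1)$. Thus $\bar\Delta$ acts on polynomials in the $X_i$ as $\sum_i(\partial_i^2-d_iX_i\partial_i)$. It follows that on $\Sigma$ the $X_i$ have the limiting moments of independent centred Gaussians of variances $1/d_i$.

\begin{lemma}\label{complete}
{\rm(a)} If $\phi$ is bounded in $H^1(M)$ and $\epsilon>0$, there is a polynomial $Z$ in finitely many $X_i$ with $\lim\|\phi-Z\|_2<\epsilon$.

{\rm(b)} If $V=\nu$, or $V=\nabla\phi$ with $\phi$ tame, then $V\approx\sum_i\ip V{DX_i}DX_i$.
\end{lemma}

\begin{proof}
Let $\chi(t)$ be a cutoff supported in $(-r_0,r_0)$ and equal to $1$ near $0$.

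(a) The function $\chi\phi$ is bounded in $H^1(\Sigma)$. Let $\rho$ be the part of its expansion in spherical harmonics of degree greater than $L$. Then $\|\rho\|_{2,\Sigma}\le CL^{-1/2}$ and $\|\bar\nabla\rho\|_{2,\Sigma}\le C$. Applying \eqref{trace} to $\rho^2$ gives $\|\rho\|_2^2\le CL^{-1/2}$. Now apply Lemma \ref{prim}(b) to $\chi\phi-\rho\in\mathcal P_L$.

(b) By \eqref{lap} and Lemma \ref{bounds}, the functions $\chi t$ and $\chi\phi$ have Laplacians bounded in $L^2(\Sigma)$. Their remainders $\rho$ satisfy $\|\bar\nabla\rho\|_{2,\Sigma}\le CL^{-1/2}$, and $\|\bar\nabla^2\rho\|_{2,\Sigma}\le C$ by Bochner's formula. Apply \eqref{trace} to $|\bar\nabla\rho|^2$. As in (a), $V$ is approximated on $M$ by fields $\bar\nabla Z\approx\sum_i(\partial_iZ)DX_i$. The $DX_i$ are pointwise orthonormal up to errors tending to $0$ in every $L^q$, and the expansion follows.
\end{proof}

\section{A proof of Theorem 1.2}

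\subsection*{Step 1. The limiting shape}
Put $\nu_i=\ip{DX_i}{\nu}$. Then
\begin{equation}\label{gram}
\ip{\nabla X_i}{\nabla X_j}\approx\delta_{ij}-\nu_i\nu_j,\qquad \sum_i\nu_i^2\approx1 .
\end{equation}

\begin{proposition}\label{shape}
For some integer $d\ge1$ and a suitable choice of the basis $\{X_i\}$, one of the following holds on $M$.

{\rm(I)} We have $\sigma=d-1$ and $\tau=0$. A basis element $X_0$ of degree $d$ satisfies $X_0\approx0$ and $\nu_0\approx1$.

{\rm(II)} We have $\sigma=2d-1$ and $\tau=ad$, where $a=\sqrt{d/k}$ for an integer $k\ge1$. Basis elements $X_0,\dots,X_k$ of degree $d$ satisfy
$$\nu_i\approx-aX_i,\qquad A\nabla X_i\approx a\nabla X_i,\qquad X_0^2+\dots+X_k^2\approx a^{-2}.$$

In both cases all the other basis elements satisfy $\nu_i\approx0$ and $A\nabla X_i\approx0$.
\end{proposition}

\begin{proof}
By \eqref{gw}, $\nabla^2X_i=D^2X_i|_{TM}+\nu_iA-d_iX_iI/n$. For $j\ge2$, the quantity $|\ip{A^j}{D^2X_i}|$ is at most $K^{j/2}$ times the operator norm of $D^2X_i$. So Lemma \ref{prim}(a) and \eqref{divfree} give
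\begin{equation}\label{rel}
\begin{gathered}
\Delta X_i\approx-d_iX_i,\qquad \nabla\nu_i\approx-A\nabla X_i,\\
\dv(A^j\nabla X_i)\approx p_{j+1}\nu_i\quad(j=2,3).
\end{gathered}
\end{equation}
The tangential part of $D^2X_i(\nu,\cdot)$ is tame and $\approx0$, so its divergence is $\approx0$. This divergence equals
$$-\ip A{D^2X_i}-(d_i-1)\nu_i-D^3X_i(\nu,\nu,\nu)-\tfrac1n(d_i-1)(d_i-2)\nu_i .$$
Thus $\ip A{D^2X_i}\approx(1-d_i)\nu_i$, and
\begin{equation}\label{nueig}
\Delta\nu_i\approx-\dv(A\nabla X_i)\approx-(\sigma+1-d_i)\nu_i .
\end{equation}
Put $\omega_i=\lim\E\nu_i^2$ and $\kappa_i=\lim\E X_i\nu_i$, so that $\sum_i\omega_i=1$. Integration by parts in \eqref{rel} and \eqref{nueig} gives
\begin{equation}\label{two}
(\sigma+1-2d_i)\kappa_i=0,\qquad
(\sigma+1-d_i)\omega_i=\lim\E|A\nabla X_i|^2=-\tau\kappa_i .
\end{equation}

Suppose first that $\tau=0$. Then $A\nabla X_i\approx0$ for all $i$, so $\nu_i\approx c_i$ is constant by \eqref{poin}. We have $\sum c_i^2=1$, and $c_i\ne0$ only if $d_i=\sigma+1=:d$. Take $\sum c_iX_i$ as a new basis element $X_0$. Then $\nu_0\approx1$, the other $\nu_i$ are $\approx0$, and $\nabla X_0\approx0$ by \eqref{gram}. Hence $X_0\approx-\Delta X_0/d\approx0$. This is (I).

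Now let $\tau>0$. If $\kappa_i=0$, then $A\nabla X_i\approx0$, and so $\nu_i\approx0$ by \eqref{rel} with $j=2$. Therefore $d=(\sigma+1)/2$ is an integer, and only indices with $d_i=d$ contribute to the sums below. Put $a=\tau/d$. By \eqref{two}, $\sum_i\kappa_i=-1/a$.

For a finite set $\Lambda$ of such indices, let
$$\rho_\Lambda=\sum_\Lambda X_i\nu_i,\qquad V_\Lambda=\sum_\Lambda\nu_i\nabla X_i .$$
The field $\nabla\rho_\Lambda-2V_\Lambda=\sum_\Lambda(X_i\nabla\nu_i-\nu_i\nabla X_i)$ has divergence $\approx0$, since $X_i$ and $\nu_i$ have the same limiting eigenvalue $d$. Pairing it with $\nabla\rho_\Lambda$ gives $\lim\|\nabla\rho_\Lambda\|_2\le2\lim\|V_\Lambda\|_2$. The right side tends to $0$ as $\Lambda$ increases, by the tangential part of Lemma \ref{complete}(b) for $V=\nu$. So \eqref{poin} yields
\begin{equation}\label{supp}
\sum_iX_i\nu_i\approx-1/a .
\end{equation}

Let $m_j=\sum_i\lim\E\ip{A^j\nabla X_i}{\nabla X_i}$. By \eqref{two}, $m_2=d$. Multiplying the last relations in \eqref{rel} by $\nu_i$ and integrating gives $m_3=\tau$ and $m_4=\lim\E p_4$. Multiplying the one with $j=3$ by $X_i$ and using \eqref{supp} gives $m_3=a^{-1}\lim\E p_4$. Hence $m_4-2am_3+a^2m_2=0$. This says that
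\begin{equation}\label{quad}
A(A-a)\nabla X_i\approx0\qquad\text{for all }i.
\end{equation}

Put $u_i=a^{-1}A\nabla X_i$ and $v_i=\nabla X_i-u_i$. Then $Au_i\approx au_i$ and $Av_i\approx0$. Let $T=\nabla A$, a totally symmetric tensor. Differentiate \eqref{quad} along $z=u_l$ or $z=v_l$. The field $\nabla_z\nabla X_i\approx\nu_iAz$ is annihilated by $A(A-a)$ in the limit, so
$$-aT(z,v_i,\cdot)+T(z,\nabla X_i,A\,\cdot)\approx0 .$$
Inserting $v_j$ and $u_j$ gives $T(z,v_i,v_j)\approx0$ and $T(z,u_i,u_j)\approx0$. Among three fields of the types $u$ and $v$, two have the same type. By symmetry, $T(\nabla X_i,\nabla X_j,\nabla X_l)\approx0$ for all $i,j,l$.

Consider the functions
$$\pi_{ij}=\nu_i\nu_j+a^{-1}\ip{A\nabla X_i}{\nabla X_j}.$$
The last relation and \eqref{quad} give $\ip{\nabla\pi_{ij}}{\nabla X_l}\approx0$ for every $l$. By Lemma \ref{complete}(b) and \eqref{poin}, each $\pi_{ij}$ is constant in the limit.

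Put $W_i=\nu_i\nu+u_i\approx\nu_i\nu-a^{-1}\nabla\nu_i$. Then $\pi_{ij}\approx\ip{W_i}{DX_j}\approx\ip{W_i}{W_j}$, and the expansion of Lemma \ref{complete}(b) holds for $W_i$. Hence the limiting matrix $\pi$ is symmetric and satisfies $\pi^2=\pi$. Its trace is $1+d/a^2$. So it is an orthogonal projection of finite rank $k+1$, where $k=d/a^2$.

Change the basis in degree $d$ so that $\pi$ projects onto $X_0,\dots,X_k$. For the other indices $W_i\approx0$, as required. For $0\le i\le k$,
$$|\nabla(\nu_i+aX_i)|^2\approx a^2|v_i|^2\approx a^2(1-\pi_{ii})\approx0.$$
Since $\Delta(\nu_i+aX_i)\approx-d(\nu_i+aX_i)$, we get $\nu_i\approx-aX_i$. Together with \eqref{gram}, this is (II).
\end{proof}

\subsection*{Step 2. Separation of variables}
Let $H$ be a normalized finite product of Hermite polynomials $\mathrm{He}_{j_i}(\sqrt{d_i}X_i)$ in the ``other'' basis elements of Proposition \ref{shape}. Put $e=\sum j_id_i$.

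In case (I), a \emph{mode} is a function $Z=H$, and we set $l=k=a=0$. In case (II), put $x=(X_0,\dots,X_k)$ and $s_0=1/a$. A mode is then $Z=h(x)H$. Here $h$ runs through a basis of homogeneous harmonic polynomials on $\mathbb R^{k+1}$, orthonormal for the probability measure on $|x|=s_0$, and $l=\deg h$. In both cases $Z\in\mathcal H_{ld+e}$.

Proposition \ref{shape}, \eqref{gram}, \eqref{rel} and the chain rule give
\begin{equation}\label{modes}
\begin{aligned}
\Delta Z&\approx-\bigl(l(l+k-1)a^2+e\bigr)Z,\\
\dv(A^j\nabla Z)&\approx-l(l+k-1)a^{j+2}Z\qquad(j=1,2).
\end{aligned}
\end{equation}
Both sides are tame, by \eqref{divfree} and the formula for $\nabla^2X_i$, so these relations hold in every $L^q$.

Every polynomial in the $X_i$ is $\approx$ a combination of modes on $M$, and $\E Z\to0$ for $Z\ne1$. Hence limiting averages on $M$ are those of the Gaussian measure, multiplied in case (II) by the uniform measure on $|x|=s_0$. So the modes are orthonormal on $M$ in the limit. By Lemma \ref{complete}(a), every sequence bounded in $H^1(M)$ is the sum of its expansion in modes.

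From now on, functions of $t$ are regarded as Taylor series at $t=0$, and estimates are meant for each coefficient. By Lemma \ref{prim}(a), $X_i\circ\Phi\approx X_i+t\nu_i$. Thus $H\circ\Phi\approx H$, and
\begin{equation}\label{normal}
X_0\circ\Phi\approx t\ \text{ in (I)},\qquad x\circ\Phi\approx(s/s_0)\,x\ \text{ in (II)},\quad s:=s_0-t .
\end{equation}

\subsection*{Step 3. Choice of a polynomial}
We define a degree $g$ and a quadruple $\xi^0=(Y^0,c^0,\alpha^0,\beta^0)$, where $Y^0$ is a harmonic representative of an element of $\mathcal H_g$:
\begin{align*}
\text{(I)}\quad &g=d, & \xi^0&=(X_0,\ 0,\ 1,\ 0);\\
\text{(II)}\quad &g=2d, & \xi^0&=\Bigl(\frac{|x|^2}2-\frac{k+1}{2d},\ -\frac1{2d},\ \frac{k+1}d,\ 2\Bigr).
\end{align*}
Put $\delta=(\alpha^0+\beta^0c^0)/10>0$ and $\mu=g(g+n)/n$.

Let $\xi=(Y,c,\alpha,\beta)$ consist of a homogeneous harmonic polynomial of degree $g$ and three real numbers. Set $\varphi(u)=\alpha+\beta u-g^2u^2/n$ and
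$$w=Y|_M-c,\qquad P=|\bar\nabla Y|^2-\varphi(Y)=|DY|^2-\beta Y-\alpha\quad\text{on }\Sigma .$$
The second expression shows that \emph{$P$ has degree less than $2g$}. Let $\tilde w$ be $w$ truncated to the interval $[-\delta,\delta]$, and define
$$\eta(\xi)=\|P\|_{2,\Sigma}+\|\tilde w\|_2 .$$
By Lemma \ref{prim}(a) and Proposition \ref{shape}, $\eta(\xi^0)\to0$.

Suppose $\eta(\xi)=0$ for some $\xi$ near $\xi^0$. Then $|\bar\nabla Y|^2=\varphi(Y)$ and $\bar\Delta Y=-\mu Y$, and $M$ lies in the regular level set $Y=c$. By Cartan's theorem $M$ has constant principal curvatures, contrary to our assumption. So $\eta>0$ near $\xi^0$.

Put $\theta=\eta(\xi^0)^{1/2}$, and measure $Y$ by its $L^2(\Sigma)$ norm. For each member of the sequence, choose $\xi$ to minimize $\eta(\xi)+\theta|\xi-\xi^0|$. Then $|\xi-\xi^0|\le\theta\to0$, the number $\eta:=\eta(\xi)$ is positive and tends to $0$, and
\begin{equation}\label{min}
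\eta\le\eta(\xi')+\theta|\xi'-\xi|\qquad\text{for all }\xi' .
\end{equation}
We shall find $\xi'$ with $|\xi'-\xi|=O(\eta)$ and $\eta(\xi')=o(\eta)$.

\subsection*{Step 4. An energy estimate}
We claim that
\begin{equation}\label{cacc}
\|\nabla\tilde w\|_2\le C\eta .
\end{equation}
Since $P/\eta\in\mathcal P$, the function $N=|P|+|\bar\nabla P|+|\bar\Delta P|$ satisfies $\|N\|_q\le C_q\eta$. So $\{N>\delta\}\subset M$ has measure $O(\eta^4)$. The set $\{|w|\ge\delta\}$ has measure $O(\eta^2)$.

On $\Omega=\{|w|\le2\delta,\ N\le\delta\}$ we have $\delta\le|\bar\nabla Y|^2\le C$. Bochner's formula gives, on $\Omega$,
$$2|\bar\nabla^2Y|^2=\bar\Delta(\varphi(Y)+P)+2(\mu-1)|\bar\nabla Y|^2\le C .$$
Write $\bar\nabla Y=Y_\nu\nu+\nabla w$ and $Y_{\nu\nu}=\bar\nabla^2Y(\nu,\nu)$. Differentiating the definition of $P$ along $\nu$ gives
$$|Y_\nu|\,|2Y_{\nu\nu}-\varphi'(Y)|\le C|\nabla w|+N\qquad\text{on }\Omega.$$
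There $|Y_\nu|+|\nabla w|\ge\sqrt\delta$, and the second factor is bounded. Hence that factor is at most $C(|\nabla w|+N)$. Since $\Delta w=-\mu Y-Y_{\nu\nu}$, there is a constant $b$ with
$$|\Delta w-b|\le C(|w|+|\nabla w|+N)\qquad\text{on }\Omega .$$

Let $\mathcal E=\|1_\Omega\nabla w\|_2$. We have $\E\Delta w=0$, and $M\setminus\Omega$ contributes $O(\eta)$ to this average. Thus $|b|\le C(\eta+\mathcal E)$, and $\|1_\Omega\Delta w\|_2\le C(\eta+\mathcal E)$.

Let $\zeta$ be a Lipschitz function with $\zeta(u)=u$ for $|u|\le\delta$ and $\zeta(u)=0$ for $|u|\ge2\delta$. Then
$$\E\,\zeta'(w)|\nabla w|^2=-\E\,\zeta(w)\Delta w .$$
The set $\{N>\delta\}$ contributes $O(\eta^2)$ to both sides, by the Cauchy--Schwarz inequality. The set $\Omega\cap\{|w|\ge\delta\}$ contributes $O(\eta^2)$ to the left side and to $\mathcal E^2$, because $\nabla w$ is bounded on $\Omega$. Hence $\mathcal E^2\le C\eta(\eta+\mathcal E)$, and \eqref{cacc} follows.

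\subsection*{Step 5. Linearization}
Put $U=Y\circ\Phi=\sum_jU_jt^j$, $F=\E U$ and $\psi=U-F$. By \eqref{normal}, $F$ converges to a series $F_0$ with $F_0'=1$ in case (I) and $F_0'=-s$ in case (II). The definition of $P$ reads
\begin{equation}\label{eik}
U_t^2+|G\nabla U|^2=\varphi(U)+P\circ\Phi .
\end{equation}

Call a tame field \emph{small} if its $L^2$ norm is $O(\eta^{1-\epsilon})$ for every $\epsilon>0$. By \eqref{interp}, derivatives of small fields are small. H\"older's inequality gives three further facts:
\begin{itemize}
\item the product of a small field and a tame field is small;
\item in testing smallness, one may discard a set whose measure is $O(\eta^{2-\epsilon})$ for every $\epsilon>0$;
\item the product of two small fields is $o(\eta)$ in $L^{3/2}$.
\end{itemize}

The function $w$ and the coefficients of $P\circ\Phi$ are small. By the constant term of \eqref{eik}, $U_1^2-\varphi(c)$ is small. So $|U_1|\ge\sqrt\delta$ outside a set which may be discarded. Since $U_1\nabla U_1$ is small, so is $\nabla U_1$.

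Suppose $\nabla U_0,\dots,\nabla U_j$ are small, with $j\ge1$. The coefficient of $t^j$ in \eqref{eik} expresses $U_1U_{j+1}$ as a polynomial in $U_0,\dots,U_j$ plus a small function. Differentiating shows that $\nabla U_{j+1}$ is small. By \eqref{poin}, all coefficients of $\psi$ are small. Subtracting the average of \eqref{eik}, we obtain
\begin{equation}\label{lin1}
2F'\psi_t-\varphi'(F)\psi=P\circ\Phi-\E(P\circ\Phi)+o(\eta)\qquad\text{in }L^{3/2}.
\end{equation}
Also $\|w-\tilde w\|_{3/2}=o(\eta)$, since $w=\tilde w$ outside a set of measure $O(\eta^2)$. As $F_0'(0)\ne0$, induction in \eqref{lin1} shows that every coefficient of $\psi$ is $O(\eta)$ in $L^{3/2}$.

Next expand $\bar\Delta Y=-\mu Y$ by \eqref{lap} and \eqref{logJ}. Because $p_2$ and $p_3$ are constant, subtracting the average gives the exact relation
\begin{equation}\label{lin2}
\begin{aligned}
&\psi_{tt}-\bigl((1+p_2)t+p_3t^2\bigr)\psi_t+\mu\psi\\
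&\qquad+\dv\bigl((I+2tA+3t^2A^2+t^2I/n)\nabla\psi\bigr)\equiv0\pmod{t^3}.
\end{aligned}
\end{equation}

For a mode $Z\ne1$, define
$$\Psi=\lim\eta^{-1}\E(Z\psi),\qquad \Pi=\lim\eta^{-1}\E\bigl(Z\cdot P\circ\Phi\bigr).$$
Then $c_Z:=\Psi|_{t=0}$ is the coefficient of $Z$ in the expansion of $\tilde w/\eta$. The function $\psi$ is a trigonometric polynomial in $t/R$, annihilated by $\partial_t\prod_{j=1}^g(\partial_t^2+j^2/n)$. Hence $\Psi$ is a polynomial. From \eqref{lin1}, \eqref{lin2} and \eqref{modes} we get
\begin{equation}\label{ode1}
2F_0'\Psi'-\beta^0\Psi=\Pi,
\end{equation}
\begin{equation}\label{ode2}
\Psi''-(gt+\tau t^2)\Psi'+\Bigl(g-e-\frac{l(l+k-1)a^2}{(1-at)^2}\Bigr)\Psi\equiv0\pmod{t^3}.
\end{equation}

We now use the degree of $P$. By Lemma \ref{prim}(b), the element $P/\eta\in\mathcal P_{2g-1}$ has an orthogonal expansion on $\Sigma$ over all modes,
\begin{equation}\label{Pexp}
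P/\eta=\sum_ZQ_Z\,Z .
\end{equation}
In case (I), $Q_Z$ is a polynomial in $X_0$ of degree at most $1$. In case (II), $Q_Z$ is a polynomial in $|x|^2$, and $Q_Zh$ has degree at most $3$ in $x$. By \eqref{normal} and the orthonormality of the modes on $M$,
\begin{equation}\label{Pi}
\Pi=Q_Z(t)\ \text{ in (I)},\qquad \Pi=Q_Z(s^2)\,(s/s_0)^l\ \text{ in (II)}.
\end{equation}

\subsection*{Step 6. Solution of the linear equations}
We claim that for every mode $Z\ne1$,
\begin{equation}\label{kernel}
\Psi=c_Z(1-at)^l,\qquad\text{and}\quad c_Z=0\ \text{ unless }\ ld+e=g .
\end{equation}

In case (I) we have $e>0$. Equations \eqref{ode1} and \eqref{Pi} give $\Psi=q_0+q_1t+q_2t^2$. Then \eqref{ode2} becomes
$$2q_2+(g-e)q_0-eq_1t-(g+e)q_2t^2=0 .$$
So $q_1=q_2=0$ and $(g-e)q_0=0$, which is \eqref{kernel}.

In case (II) we use the variable $s$. Equation \eqref{ode1} is $2(s\Psi_s-\Psi)=\Pi$. So the polynomial $\Psi$ contains only the power $s$ and the powers occurring in $\Pi$. Since $ka^2=d$, $g=2d$ and $\tau=ad$, equation \eqref{ode2} says that
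$$\mathcal L\Psi:=\Psi_{ss}+\Bigl(\frac ks-ds\Bigr)\Psi_s+\Bigl(2d-e-\frac{l(l+k-1)}{s^2}\Bigr)\Psi$$
has a zero of order at least three at $s=s_0$. We have
$$\mathcal Ls^j=(j-l)(j+l+k-1)s^{j-2}+(2d-e-jd)s^j .$$
By Vandermonde's determinant, a combination of three distinct powers of $s$ with a triple zero at $s_0>0$ vanishes identically. There are three cases.

If $l\ne0,2$, then $\Psi=q_1s+q_3s^3$. Here $\mathcal L\Psi$ is a combination of $s^{-1},s,s^3$, so it vanishes. The coefficient of $s^3$ gives $q_3=0$. The other two give $q_1=0$ unless $l=1$ and $e=d$.

If $l=2$, then $\Psi=q_1s+q_2s^2$, and
$$\mathcal L\Psi=-(k+2)q_1s^{-1}+(d-e)q_1s-eq_2s^2$$
vanishes. So $q_1=0$, and $q_2=0$ unless $e=0$.

If $l=0$, then $e>0$ and $\Psi=q_0+q_1s+q_2s^2$. The cubic
$$s\mathcal L\Psi=kq_1+\bigl((2d-e)q_0+2(k+1)q_2\bigr)s+(d-e)q_1s^2-eq_2s^3$$
equals $\gamma(s-s_0)^3$ for some $\gamma$. Comparing the coefficients of $1$ and $s^2$ gives $(d-e)q_1=3kq_1/s_0^2=3dq_1$. Hence $q_1=0$ and $\gamma=0$. It follows that $q_2=0$, and that $q_0=0$ unless $e=2d$. This proves \eqref{kernel}.

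\subsection*{Step 7. Conclusion}
By Bessel's inequality, $\sum c_Z^2\le1$. The modes with $ld+e=g$ are orthogonal in $\mathcal H_g$ and have bounded norms there. So
$$\dot Y=\sum_{Z\ne1}c_ZZ$$
belongs to $\mathcal H_g$. We represent it by a sequence of harmonic polynomials. By \eqref{cacc}, $\tilde w/\eta$ is bounded in $H^1(M)$, so it is the sum of its expansion in modes. Thus, for some constant $\dot c$,
\begin{equation}\label{wlim}
\tilde w/\eta\approx\dot Y+\dot c .
\end{equation}

For $Z\ne1$, equations \eqref{ode1}, \eqref{Pi} and \eqref{kernel} give $Q_Z=0$ in case (I), and $Q_Z=(2l-2)c_Z$ in case (II). By Lemma \ref{prim}(a), in both cases
$$Q_ZZ=c_Z\bigl(2\ip{\bar\nabla Y}{\bar\nabla Z}-\beta Z\bigr)\qquad\text{in }\mathcal P.$$
The term $Z=1$ of \eqref{Pexp} is affine in $X_0$, respectively in $|x|^2$. So it equals $\dot\alpha+\dot\beta Y$ for some constants $\dot\alpha,\dot\beta$. Therefore, in $\mathcal P$,
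\begin{equation}\label{Plim}
P/\eta=2\ip{DY}{D\dot Y}-\beta\dot Y+\dot\alpha+\dot\beta Y .
\end{equation}

Put
$$\xi'=(Y-\eta\dot Y,\ c+\eta\dot c,\ \alpha+\eta\dot\alpha,\ \beta+\eta\dot\beta),$$
and let $P'$ and $w'=w-\eta(\dot Y+\dot c)$ be the corresponding functions. By \eqref{Plim}, $\|P'\|_{2,\Sigma}=o(\eta)$. By \eqref{wlim}, the $L^2$ norm of $w'$ over $\{|w|\le\delta\}$ is $o(\eta)$.

At a point where $|w|>\delta$, either $|\tilde w-\eta(\dot Y+\dot c)|\ge\delta/2$ or $\eta|\dot Y+\dot c|\ge\delta/2$. The first set has measure $o(\eta^2)$ by \eqref{wlim}. The second has measure $O(\eta^4)$, since $\dot Y$ is tame. So the truncation of $w'$ has $L^2$ norm $o(\eta)$.

We have shown that $\eta(\xi')=o(\eta)$ and $|\xi'-\xi|=O(\eta)$. Since $\theta\to0$ and $\eta>0$, this contradicts \eqref{min}. Theorem \ref{main} follows. \qed

\begin{thebibliography}{99}

\bibitem{aa} Allard W. K. \& Almgren F. J., On the radial behavior of minimal surfaces and the uniqueness of their tangent cones, Ann. of Math., \textbf{113} (1981), 215--265.

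\bibitem{cr} Cecil T. E. \& Ryan P. J., Geometry of Hypersurfaces, Springer, 2015.

\bibitem{c} Chang S. P., On minimal hypersurfaces with constant scalar curvatures in $S^4$, J. Diff. Geom., \textbf{37} (1993), 523--534.

\bibitem{clwy} Cheng Q.-M., Li F., Wei G. \& Yin J., An improved result on Chern conjecture, arXiv:2610.05276.

\bibitem{cwy} Cheng Q.-M., Wei G. \& Yamashiro T., Chern conjecture on minimal hypersurfaces, arXiv preprint, April 2021.

\bibitem{cdk} Chern S. S., do Carmo M. \& Kobayashi S., Minimal submanifolds of a sphere with second fundamental form of constant length, in: Functional Analysis and Related Fields, Springer, 1970, 59--75.

\bibitem{chi} Chi Q.-S., Isoparametric hypersurfaces with four principal curvatures, IV, J. Diff. Geom., \textbf{115} (2020), 225--301.

\bibitem{cw} Choi H. I. \& Wang A.-N., A first eigenvalue estimate for minimal hypersurfaces, J. Diff. Geom., \textbf{18} (1983), 559--562.

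\bibitem{ds} De A. \& Servedio R. A., A new central limit theorem and decomposition for Gaussian polynomials, with an application to deterministic approximate counting, Probab. Theory Related Fields, \textbf{171} (2018), 981--1044.

\bibitem{gtyz} Ge, Tan, Yan \& Zhang, Chern conjecture on minimal Willmore hypersurfaces with constant scalar curvature, arXiv:2512.08342.

\bibitem{g} Guan S., The second gap for minimal hypersurfaces in the unit sphere with constant cubic trace, arXiv:2609.26852.

\bibitem{hxz} He C., Xu H. \& Zhao E., Classification of closed minimal hypersurfaces with constant scalar curvature in $\mathbb S^5$, arXiv:2603.01181.

\bibitem{hmp} Herry R., Malicet D. \& Poly G., Limit distributions for polynomials with independent and identically distributed entries, arXiv:2412.06749.

\bibitem{h} Howard R., Blaschke's rolling theorem for manifolds with boundary, Manuscripta Math., \textbf{99} (1999), 471--483.

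\bibitem{j} Jones C., Regularity lemma for Gaussian polynomials, arXiv:2610.16180.

\bibitem{k} Kane D., A structure theorem for poorly anticoncentrated polynomials of Gaussians and applications to the study of polynomial threshold functions, Ann. Probab., \textbf{45} (2017), 1612--1679.

\bibitem{l} Lawson H. B., Local rigidity theorems for minimal hypersurfaces, Ann. of Math., \textbf{89} (1969), 187--197.

\bibitem{lxxz} Li J., Xu H., Xu Z. \& Zhao E., On Chern conjecture for complete minimal hypersurfaces with constant scalar curvature in spheres, arXiv:2611.40480.

\bibitem{m} M\"unzner H. F., Isoparametrische Hyperfl\"achen in Sph\"aren, I, II, Math. Ann., \textbf{251} (1980), 57--71; \textbf{256} (1981), 215--232.

\bibitem{pt} Peng C. K. \& Terng C. L., Minimal hypersurfaces of spheres with constant scalar curvature, in: Seminar on Minimal Submanifolds, Princeton Univ. Press, 1983.

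\bibitem{s} Simons J., Minimal varieties in Riemannian manifolds, Ann. of Math., \textbf{88} (1968), 62--105.

\bibitem{sy} Suh Y. J. \& Yang H. Y., The scalar curvature of minimal hypersurfaces in a unit sphere, Commun. Contemp. Math., \textbf{9} (2007), 183--200.

\bibitem{ttxy} Tan, Tang, Xie \& Yan, preprint, as quoted in the introductions of \cite{g} and \cite{lxxz}.

\bibitem{ty} Tang Z. Z. \& Yan W. J., On the Chern conjecture for isoparametric hypersurfaces, Sci. China Math., \textbf{66} (2023), 143--162.

\bibitem{yc} Yang H. C. \& Cheng Q.-M., Chern's conjecture on minimal hypersurfaces, Math. Z., \textbf{227} (1998), 377--390.

\end{thebibliography}

\end{document}
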